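\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Ek}{\mathbb E^{(k)}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathbb H_d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\title{One-Sided Efron--Stein and Self-Bounding Inequalities\\ for Random Matrices via Reverse Relative Entropy}
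\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hermitian matrices that depend nonlinearly on independent random variables. We prove exponential and polynomial Efron--Stein inequalities in which only the \emph{positive parts} of the coordinate differences appear. This solves a problem of Paulin, Mackey and Tropp. We also show that every self-bounding matrix function satisfies the matrix Chernoff inequality, in both tails and with the constants known for independent sums, and we extend the subadditivity of matrix cumulants to nonlinear functions. The proofs adapt the reverse KL tensorization of Eshima, Esposito and Paudice to matrix-valued densities and do not use Herbst's argument. Applications include a nonlinear matrix Bennett inequality, response matrices of random resistor networks, and ridge regression.
\end{abstract}

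\section{Introduction}
Matrix concentration inequalities are standard tools in statistics, numerical linear algebra and spectral graph theory. For a sum of independent random matrices the theory is very satisfactory: the bounds of Chernoff, Bennett and Bernstein hold with their scalar constants, at the price of a dimensional factor \citep{Tropp12}. Many random matrices of interest, such as resolvents and Schur complements, are not independent sums.

For real-valued nonlinear functions, the main tool is the entropy method. Much of its strength lies in the fact that its hypotheses are \emph{one-sided}. To bound the upper tail of a function, it suffices to control how far the function can decrease when one input is changed \citep{BLM00,BLM03,BBLM05}. This is what makes the method effective for suprema, configuration functions and submodular functions, whose possible increases are often much larger.

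This feature has been missing for matrices. \citet{CT14} proved that matrix entropy tensorizes, but their concentration bound needs an invariance assumption in order to run Herbst's argument. \citet{PMT16} removed that assumption by using exchangeable pairs, and obtained Efron--Stein inequalities with a two-sided variance proxy. They left open the matrix versions of the one-sided exponential and moment inequalities, and conjectured signed trace inequalities as a route to them.

Recently, \citet{EEP26} proved a scalar heavy-tailed inequality without Herbst's argument. They decompose a tilted density along all orderings of the coordinates, average the decompositions, and control the result by joint convexity and telescoping. All the coordinate terms are then evaluated under one auxiliary measure. We show that this idea survives noncommutativity and, combined with a new entropy estimate, solves the one-sided problem.

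\paragraph{Contribution.}
We prove the one-sided exponential Efron--Stein inequality for matrices (Theorem~\ref{thm:exp}) and the one-sided moment inequality (Theorem~\ref{thm:mom}). We then prove the matrix Chernoff inequality for self-bounding functions (Theorem~\ref{thm:self}) and the subadditivity of matrix cumulants for nonlinear functions (Theorem~\ref{thm:cum}). For independent sums, the last two results reduce to the bounds of \citet{Tropp12} with no loss. The main new tool is a bound on the coordinatewise \emph{reverse} relative entropies of a matrix density along the averaged decomposition (Proposition~\ref{prop:tensor}). We also prove the exponential trace inequality conjectured by \citet{PMT16} (Proposition~\ref{prop:trace}).

\begin{table}[t]
\caption{\small Upper-tail bounds for $\lmax(F-\E F)$. See Sections~\ref{sec:related} and~\ref{sec:results} for the notation. Here $h(u)=(1+u)\ln(1+u)-u$ and $\mu=\lmax(\E F)$.}\label{tab}
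\centering\footnotesize
\begin{tabular}{llll}
\toprule
Setup & Result & Assumption & Tail bound\\
\midrule
Scalar $F$ & \citet{BLM03} & $V_+\le v$ & $e^{-t^2/(4v)}$\\
 & \citet{BLM00} & self-bounding & $e^{-\mu h(t/\mu)}$\\
\midrule
Matrix sums & \citet{Tropp12} & $0\preceq Y_k\preceq I$ & $d\,e^{-\mu h(t/\mu)}$\\
\midrule
General matrix $F$ & \citet{PMT16} & $V\preceq vI$ (two-sided) & $d\,e^{-t^2/(4v)}$\\
 & \textbf{Theorem~\ref{thm:exp}} & $V_+\preceq vI$ & $d\,e^{-t^2/(4v)}$\\
 & \textbf{Theorem~\ref{thm:exp}} & $W_k\succeq0$, $\sum_kW_k^2\preceq vI$ & $d\,e^{-t^2/(2v)}$\\
 & \textbf{Theorem~\ref{thm:self}} & self-bounding & $d\,e^{-\mu h(t/\mu)}$\\
 & \textbf{Corollary~\ref{cor:bennett}} & conditional variances sum to $\preceq vI$, & $d\,e^{-v h(t/v)}$\\
 & & and $F-\Ek F\preceq I$ & \\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}\label{sec:related}
Let $\Hd$ be the space of $d\times d$ Hermitian matrices with the semidefinite order $\preceq$, and put $\ntr=d^{-1}\tr$. Functions of a matrix are defined spectrally. In particular $A=A_+-A_-$, where $A_\pm\succeq0$ and $A_+A_-=0$. Let $X=(X_1,\dots,X_n)$ have independent coordinates, and let $X^{(k)}$ be $X$ with the $k$-th coordinate resampled independently. For an $\Hd$-valued function $F=F(X)$, set
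\[
Z=F-\E F,\qquad \Delta_k=F(X)-F(X^{(k)}),
\]
\[
V_+=\sum_{k=1}^n\E\big[(\Delta_k)_+^2\,\big|\,X\big],\qquad
V=\frac12\sum_{k=1}^n\E\big[\Delta_k^2\,\big|\,X\big].
\]

\paragraph{One-sided inequalities for scalar functions.}
For $d=1$, \citet{BLM03} proved that
\begin{equation}\label{eq:blm}
\ln\E e^{\lambda Z}\le\frac{a}{1-a}\ln\E e^{\theta V_+},\qquad \lambda,\theta>0,\quad a=\lambda^2/\theta<1.
\end{equation}
\citet{BBLM05} proved the moment bound $\|Z_+\|_q\le C\sqrt{q\|V_+\|_{q/2}}$. \citet{BLM00} showed that self-bounding functions have the tails of a Poisson variable with the same mean. \citet{Maurer12} obtained Bennett-type bounds in terms of the supremum of the sum of the conditional variances.

\paragraph{Nonlinear functions with matrix values.}
Building on \citet{MJCFT14}, \citet{PMT16} proved that
\begin{equation}\label{eq:pmt}
\ln\E\ntr e^{\lambda Z}\le\frac{a}{1-2a}\ln\E\ntr e^{\theta V},\qquad a=\lambda^2/\theta<\tfrac12,
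\end{equation}
together with moment bounds in terms of $V$ and a corollary for functions whose two-sided proxy $V$ is bounded by an affine function of $Z$. We always have $V_+\preceq2V$, but $V$ can exceed $V_+$ by a factor of order $n$ (Appendix~\ref{app:compare}). Nonlinear matrix concentration has also been derived from Poincar\'e inequalities \citep{ABY20} and from curvature \citep{HT21}, in both cases through a two-sided carr\'e du champ. Most recently, \citet{Ercan26} obtained subgaussian matrix concentration for Lorentzian measures by an entropy argument. We are not aware of an earlier matrix version of \eqref{eq:blm} or of the inequality of \citet{BLM00}.

\paragraph{Sources of the method.}
The averaged decomposition, the auxiliary measure and the proof of Proposition~\ref{prop:tensor}(a) follow \citet{EEP26}. Averaging over orderings was used earlier for normal approximation by \citet{Chatterjee08}. Passing from an entropy bound to a Laplace transform by duality goes back to \citet{BG99}, and integrating the entropy along a semigroup to \citet{OV00}. Noncommutative forms of these two ideas appear in \citet{RD19}, \citet{GJL20} and \citet{DMTL21}. To our knowledge, the use of Proposition~\ref{prop:tensor}(b) together with Lemma~\ref{lem:local} is new.

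\section{Results}\label{sec:results}
We write $\Ek$ for integration over $X_k$ with the other coordinates fixed.

\begin{assumption}\label{ass}
The function $F$ is bounded and measurable, with values in $\Hd$. For each $k$, $F_k$ is a bounded measurable $\Hd$-valued function that does not depend on $X_k$, and $W_k=F-F_k$.
\end{assumption}

The $F_k$ may be chosen freely. Boundedness only serves to avoid questions of integrability, and no constant below depends on the bounds. Assumption~\ref{ass} is in force throughout.

\begin{theorem}\label{thm:exp}
Let $\Gamma=V_+$. If $W_k\succeq0$ for all $k$, one may instead take $\Gamma=\frac12\sum_kW_k^2$. For all $\lambda,\theta>0$ with $a=\lambda^2/\theta\le\frac12$,
\begin{equation}\label{eq:main}
\ln\E\ntr e^{\lambda Z}\le\frac{a}{1-a}\ln\E\ntr e^{\theta\Gamma}.
\end{equation}
If $\Gamma\preceq M$ almost surely for a deterministic $M$, then $\E\tr e^{\lambda Z}\le\tr e^{\lambda^2M}$ for all $\lambda>0$. Consequently, for all $t>0$,
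\[
\Pp(\lmax(Z)\ge t)\le d\exp\Big(-\frac{t^2}{4\|M\|}\Big).
\]
\end{theorem}

For a random matrix $Y$, write $\|Y\|_q=(\E\tr|Y|^q)^{1/q}$.

\begin{theorem}\label{thm:mom}
For every real $q\ge2$,
\[
\|Z_+\|_q\le4\sqrt{q-1}\;\|V_+\|_{q/2}^{1/2}.
\]
\end{theorem}

Lower tails are obtained by applying these theorems to $-F$. The next result controls both tails at once. We call $F$ \emph{self-bounding} if the $F_k$ can be chosen so that
\begin{equation}\label{eq:sb}
0\preceq W_k\preceq I\quad\text{for all }k,\qquad\text{and}\qquad\sum_{k=1}^nW_k\preceq F.
\end{equation}

\begin{theorem}\label{thm:self}
If $F$ is self-bounding, then for all $\lambda\in\R$ and $H\in\Hd$,
\[
\E\tr e^{H+\lambda F}\le\tr e^{H+(e^\lambda-1)\E F}.
\]
In particular, let $\mu_+=\lmax(\E F)>0$, $\mu_-=\lmin(\E F)$ and $h(u)=(1+u)\ln(1+u)-u$. Then
\begin{align*}
\Pp\big(\lmax(F)\ge(1+\delta)\mu_+\big)&\le d\,e^{-\mu_+h(\delta)}, &&\delta>0,\\
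\Pp\big(\lmin(F)\le(1-\delta)\mu_-\big)&\le d\,e^{-\mu_-h(-\delta)}, &&0<\delta<1.
\end{align*}
The first bound also holds for $\Pp(\lmax(Z)\ge\delta\mu_+)$.
\end{theorem}

\begin{theorem}\label{thm:cum}
Let $\Lambda_k=\ln\Ek e^{W_k}-\Ek W_k$. If $\sum_k\Lambda_k\preceq M$ almost surely for a deterministic $M$, then $\E\tr e^{H+Z}\le\tr e^{H+M}$ for all $H\in\Hd$.
\end{theorem}

\begin{remark}
Let $F=\sum_kY_k$ be an independent sum and take $W_k=Y_k$. Then Theorem~\ref{thm:self} is the matrix Chernoff inequality. Theorem~\ref{thm:cum} with $H=\E F$ is the subadditivity rule $\E\tr e^{F}\le\tr\exp(\sum_k\ln\E e^{Y_k})$ of \citet{Tropp12}. For $d=1$, Theorem~\ref{thm:self} is the inequality of \citet{BLM00}, and Theorem~\ref{thm:cum} is the reverse KL tensorization of \citet{EEP26} for bounded functions. Table~\ref{tab} summarizes the comparison.
\end{remark}

Finally, the linear algebra behind Theorem~\ref{thm:mom} gives a short proof of the exponential signed mean value trace inequality conjectured by \citet{PMT16}. The theorems above do not rely on it.

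\begin{proposition}\label{prop:trace}
For all $A,B,C\in\Hd$ and $s>0$,
\[
\tr\big[C(e^A-e^B)\big]\le\frac12\tr\Big[\big(s(A-B)_+^2+s^{-1}C_+^2\big)e^A+\big(s(A-B)_-^2+s^{-1}C_-^2\big)e^B\Big].
\]
\end{proposition}

\subsection{Reverse tensorization for matrix densities and proof of the main theorem}\label{sec:method}
For positive definite $A$ and $B$, the relative entropy is
\[
D(A\|B)=\tr[A\ln A-A\ln B-A+B].
\]
A \emph{density} is a measurable $\Hd$-valued function $\rho=\rho(X)$ with $\E\tr\rho=1$ and $cI\preceq\rho\preceq c^{-1}I$ for some $c>0$. We put $\bar\rho=\E\rho$ and
\[
\chi(\rho)=\E D(\rho\|\bar\rho)=\E\tr\rho\ln\rho-\tr\bar\rho\ln\bar\rho\ \ge0.
\]
By the Gibbs variational principle (Lemma~\ref{lem:gibbs}), a bound on the Laplace transform of $Z$ follows from a bound on $\E\tr\rho Z$ in terms of $\chi(\rho)$. To obtain one, we join $\bar\rho$ to $\rho$ by the path
\[
\rho_t=\prod_{j=1}^n\big(t+(1-t)\E^{(j)}\big)\rho=\sum_{S\subseteq[n]}t^{|S|}(1-t)^{n-|S|}\,\E[\rho\mid X_S],\qquad0\le t\le1.
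\]
Thus $\rho_t$ is the average of $\E[\rho\mid X_S]$ when the coordinates are revealed at independent uniform times and $S$ is the set revealed by time $t$. Each $\rho_t$ is a density with mean $\bar\rho$. So is
\[
\ell=\int_0^1\rho_t\,dt,
\]
which for $d=1$ is the auxiliary density of \citet{EEP26}. Let $b_{k,t}=\prod_{j\ne k}(t+(1-t)\E^{(j)})\rho$. Then $\Ek b_{k,t}=\Ek\rho_t$, and differentiating the product gives
\begin{equation}\label{eq:flow}
\frac{d\rho_t}{dt}=\sum_{k=1}^n\big(b_{k,t}-\Ek\rho_t\big)=\frac1t\sum_{k=1}^n\big(\rho_t-\Ek\rho_t\big).
\end{equation}
We write $y(t)=\E\tr\rho_tF$, so that $y(1)-y(0)=\E\tr\rho Z$.

\begin{proposition}\label{prop:tensor}
Let $\rho$ be a density, and let $R(t)=\sum_k\E D(\Ek\rho_t\|\rho_t)$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\int_0^1\sum_{k=1}^n\E D\big(b_{k,t}\,\|\,\Ek\rho_t\big)\,dt\le\chi(\rho)$;
\item[(b)] $\displaystyle\int_0^1\frac{R(t)}{t^2}\,dt\le\chi(\rho)$, and $\chi(\ell)\le\frac12\chi(\rho)$.
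\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:tensor}. The order of the arguments in $R(t)$ is the essential point. In the variational bound for $D(A\|B)$, the nonlinear error term is weighted by the \emph{second} argument. In $R(t)$ this is the unaveraged density $\rho_t$, which is the same for all $k$ and still depends on $X_k$. This is what allows one-sided quantities to appear and to be summed over $k$. Let $\psi(x)=e^{-x}-1+x$.

\begin{lemma}\label{lem:local}
For every density $\sigma$ and every $k$,
\begin{align}
s\,\E\tr(\sigma-\Ek\sigma)F&\le\E D(\Ek\sigma\|\sigma)+\E\tr\sigma\,\psi(sW_k), &&s\in\R,\label{eq:loc1}\\
s\,\E\tr(\sigma-\Ek\sigma)F&\le\E D(\Ek\sigma\|\sigma)+s^2\,\E\tr\sigma(\Delta_k)_+^2, &&s>0.\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, for every positive definite $U=U(X)$,
\begin{equation}\label{eq:U}
D(\Ek\sigma\|\sigma)\ge\tr\big[(\Ek\sigma)\ln U\big]+\tr\big[\sigma(I-U)\big].
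\end{equation}
For $U=e^{-sW_k}$, the right side equals $s\tr(\sigma-\Ek\sigma)W_k-\tr\sigma\psi(sW_k)$. Since $F_k$ does not depend on $X_k$, we have $\E\tr(\sigma-\Ek\sigma)F_k=0$. This proves \eqref{eq:loc1}.

For \eqref{eq:loc2}, let $\varphi(x)=1-x+x_+^2$. Then $\varphi\ge\frac34$ and $\varphi(x)\varphi(-x)=1+|x|^3$. Take
\[
U=\E[\varphi(s\Delta_k)\mid X]=I-s(F-\Ek F)+s^2\E[(\Delta_k)_+^2\mid X].
\]
Given the coordinates $X_{-k}$ other than $X_k$, the matrices $\Delta_k$ and $-\Delta_k$ have the same law. Operator concavity of the logarithm therefore gives
\[
\Ek\ln U\succeq\E\big[\ln\varphi(s\Delta_k)\mid X_{-k}\big]=\tfrac12\E\big[\ln(I+|s\Delta_k|^3)\mid X_{-k}\big]\succeq0.
\]
Hence the first term on the right of \eqref{eq:U} has nonnegative expectation. The second has expectation $s\,\E\tr\sigma(F-\Ek F)-s^2\,\E\tr\sigma(\Delta_k)_+^2$, and $\E\tr\sigma(F-\Ek F)=\E\tr(\sigma-\Ek\sigma)F$.
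\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix a density $\rho$. Apply Lemma~\ref{lem:local} to $\sigma=\rho_t$ and sum over $k$. For $\Gamma=V_+$ use \eqref{eq:loc2}. For the other choice of $\Gamma$ use \eqref{eq:loc1} and the bound $\psi(x)\le x^2/2$ for $x\ge0$. By \eqref{eq:flow}, in both cases
\[
st\,y'(t)\le R(t)+s^2\,\E\tr\rho_t\Gamma\qquad(s>0).
\]
Take $s=\beta t$ with $\beta>0$, divide by $t^2$, and integrate. Proposition~\ref{prop:tensor}(b) gives
\begin{equation}\label{eq:transport}
\beta\,\E\tr\rho Z\le\chi(\rho)+\beta^2\,\E\tr\ell\,\Gamma.
\end{equation}
If $\Gamma\preceq M$, then $\E\tr\ell\,\Gamma\le\tr\bar\rho M$, and Lemma~\ref{lem:gibbs} yields $\E\tr e^{\beta Z}\le\tr e^{\beta^2M}$. The tail bound follows from $\Pp(\lmax(Z)\ge t)\le e^{-\beta t}\,\E\tr e^{\beta Z}$ with $\beta=t/(2\|M\|)$.

To prove \eqref{eq:main}, take $\rho=e^{\lambda Z}/\E\tr e^{\lambda Z}$. Put
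\[
S=\tr\bar\rho\ln\bar\rho+\ln d\ge0,\qquad L=\ln\E\ntr e^{\theta\Gamma}.
\]
By Lemma~\ref{lem:gibbs}, Proposition~\ref{prop:tensor}(b) and $\E\ell=\bar\rho$,
\[
\ln\E\ntr e^{\lambda Z}=\lambda\,\E\tr\rho Z-\chi(\rho)-S,\qquad
\theta\,\E\tr\ell\,\Gamma\le L+\tfrac12\chi(\rho)+S.
\]
Use \eqref{eq:transport} with $\beta=\lambda/(1-a)$ and multiply it by $1-a$. We obtain
\[
\ln\E\ntr e^{\lambda Z}\le\frac{a}{1-a}L+\Big(\frac{a}{2(1-a)}-a\Big)\chi(\rho)+\Big(\frac a{1-a}-1\Big)S.
\]
Both brackets are nonpositive when $a\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Since $\psi$ is convex and $\psi(0)=0$, we have $\psi(sw)\le w\psi(s)$ for $w\in[0,1]$ and $s\in\R$. Also $\psi\ge0$, so \eqref{eq:sb} gives $\sum_k\psi(sW_k)\preceq\psi(s)F$. By \eqref{eq:loc1} and \eqref{eq:flow}, for every density $\rho$,
\[
st\,y'(t)-\psi(s)y(t)\le R(t)\qquad(s\in\R).
\]
Put $c=e^\lambda-1>-1$ and choose $s=s(t)=\ln(1+ct)$. Then $ts'(t)=1-e^{-s}$, so $ts'-s=-\psi(s)$. Consequently,
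\[
\frac{d}{dt}\Big(\frac{s(t)}t\,y(t)\Big)=\frac{st\,y'(t)-\psi(s)y(t)}{t^2}\le\frac{R(t)}{t^2}.
\]
Now $s(1)=\lambda$, and $s(t)/t\to c$ as $t\to0$. Integrating and using Proposition~\ref{prop:tensor}(b),
\[
\lambda\,\E\tr\rho F\le\chi(\rho)+c\tr(\bar\rho\,\E F).
\]
Add $\tr\bar\rho H$ to both sides and apply Lemma~\ref{lem:gibbs}. The two tail bounds follow from Markov's inequality with $H=0$ and $\lambda=\ln(1\pm\delta)$. For the bound on $\lmax(Z)$, take $\lambda=\ln(1+\delta)$ and $H=-\lambda\E F$.
\end{proof}

Theorems~\ref{thm:mom} and~\ref{thm:cum} are proved along the same path $\rho_t$ in Appendix~\ref{app:main}.

\subsection{Applications}
The proofs for this section are in Appendix~\ref{app:appl}.

\subsubsection{A nonlinear matrix Bennett inequality}
\begin{corollary}\label{cor:bennett}
Suppose that, almost surely, $F-\Ek F\preceq I$ for all $k$ and $\sum_k\Ek(F-\Ek F)^2\preceq vI$, where $v>0$. Then, for all $t>0$,
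\[
\Pp(\lmax(Z)\ge t)\le d\,e^{-vh(t/v)}.
\]
\end{corollary}

\begin{remark}
For sums, this is the matrix Bennett inequality with its usual constants. Only the sum of the conditional variances has to be bounded, so the coordinates that matter may change from one input to another. The proxy $V$ in \eqref{eq:pmt} also contains the realized squares $(F-\Ek F)^2$, whose sum can be of order $n$ when $v$ is of order one.
\end{remark}

\subsubsection{Random resistor networks}
Consider a finite connected multigraph with a set $T$ of $d+1$ terminals. Give the edges independent conductances $c_e\in[1,2]$. The \emph{response matrix} $F$ acts on the vectors $v\in\R^T$ with zero sum and is defined by
\[
\langle v,Fv\rangle=\min\Big\{\sum_ec_e(\nabla_eu)^2:\ u|_T=v\Big\},
\]
where $\nabla_eu$ is the difference of $u$ across $e$. It is the Schur complement of the Laplacian onto $T$.

\begin{corollary}\label{cor:net}
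Let $\gamma=\lmin(\E F)$. For $0<\delta<1$,
\[
\Pp\big((1-\delta)\E F\preceq F\preceq(1+\delta)\E F\big)\ge1-2d\,e^{-\gamma\delta^2/12}.
\]
\end{corollary}

The bound depends on the interior of the network only through $\gamma$.

\subsubsection{Ridge regression}
Let $Y_1,\dots,Y_n$ be independent with $0\preceq Y_k\preceq LI$, and let $A=\sum_kY_k$. For $\gamma>0$, the matrix $F=A(A+\gamma I)^{-1}$ is the shrinkage operator of ridge regression.

\begin{corollary}\label{cor:ridge}
For all $n$, all laws of the $Y_k$ and all $t>0$,
\[
\Pp(\lmax(F-\E F)\ge t)\le d\,e^{-2\gamma t^2/L}.
\]
\end{corollary}

\section{Conclusion and Future Work}
The one-sided Efron--Stein inequalities and the self-bounding inequality of the scalar entropy method hold for matrix-valued functions, with the same dimensional factor as for independent sums. For bounded variance proxies and for self-bounding functions, the constants are those of \citet{BLM03} and \citet{BLM00}. In two places we fall short of the scalar constants: \eqref{eq:main} is proved for $a\le\frac12$ rather than $a<1$, and the factor $4$ in Theorem~\ref{thm:mom} is larger than the one in \citet{BBLM05}. We make no claim about the polynomial companion of Proposition~\ref{prop:trace} proposed by \citet{PMT16}, which Theorem~\ref{thm:mom} bypasses. It would be interesting to sharpen these constants and to extend Proposition~\ref{prop:tensor}(b) to dependent inputs.

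\appendix
\section{Deferred proofs}

\subsection{Proofs for the tensorization (Proposition~\ref{prop:tensor})}\label{app:tensor}
Write $\rho^S=\E[\rho\mid X_S]$. For $k\notin S$ we have $\rho^S=\Ek\rho^{S\cup\{k\}}$, and $\ln\rho^S$ does not depend on $X_k$. Hence
\begin{equation}\label{eq:pyth}
\E D\big(\rho^{S\cup\{k\}}\,\|\,\rho^S\big)=\chi\big(\rho^{S\cup\{k\}}\big)-\chi\big(\rho^S\big).
\end{equation}

\begin{proof}[Proof of (a)]
The pair $(b_{k,t},\Ek\rho_t)$ is the average of the pairs $(\rho^{S\cup\{k\}},\rho^S)$ over $S\subseteq[n]\setminus\{k\}$, with weights $t^{|S|}(1-t)^{n-1-|S|}$. The integral of this weight over $[0,1]$ is $|S|!\,(n-1-|S|)!/n!$. This is the probability that $S$ is the set $S_k$ of predecessors of $k$ in a uniformly random ordering $\pi$ of $[n]$. By joint convexity of $D$ and \eqref{eq:pyth}, the left side of (a) is at most
\[
\E_\pi\sum_{k=1}^n\Big(\chi\big(\rho^{S_k\cup\{k\}}\big)-\chi\big(\rho^{S_k}\big)\Big).
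\]
For every ordering, the sum telescopes to $\chi(\rho)-\chi(\bar\rho)=\chi(\rho)$.
\end{proof}

\begin{proof}[Proof of (b)]
We first recall the subadditivity of matrix entropy \citep{CT14}. For a density $\sigma$, the pair $(\sigma^{[k]},\sigma^{[k-1]})$ is the conditional expectation of $(\sigma,\Ek\sigma)$ given $X_1,\dots,X_k$. So \eqref{eq:pyth} and joint convexity give
\begin{equation}\label{eq:subadd}
\chi(\sigma)=\sum_k\E D\big(\sigma^{[k]}\,\|\,\sigma^{[k-1]}\big)\le\sum_k\E D(\sigma\,\|\,\Ek\sigma).
\end{equation}

Let $J(t)=\chi(\rho_t)$. The density $\rho_t$ is a polynomial in $t$ whose spectrum stays in a compact subset of $(0,\infty)$, so $J$ is smooth. Since $\E\rho_t$ is constant, $J'(t)=\E\tr(\frac{d\rho_t}{dt}\ln\rho_t)$. Moreover $\E\tr(\rho_t-\Ek\rho_t)\ln\Ek\rho_t=0$. Therefore \eqref{eq:flow} gives
\begin{align*}
tJ'(t)&=\sum_k\E\tr\big[(\rho_t-\Ek\rho_t)(\ln\rho_t-\ln\Ek\rho_t)\big]\\
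&=\sum_k\E D(\rho_t\,\|\,\Ek\rho_t)+R(t)\ \ge\ J(t)+R(t),
\end{align*}
where the last step is \eqref{eq:subadd}. Equivalently,
\[
\frac{R(t)}{t^2}\le\frac d{dt}\,\frac{J(t)}{t}.
\]
Integrate over $[\varepsilon,1]$, use $J(\varepsilon)\ge0$, and let $\varepsilon\to0$. This proves the first claim.

Since $R\ge0$, the function $J(t)/t$ is nondecreasing, so $J(t)\le t\chi(\rho)$. By convexity of $\chi$, we get $\chi(\ell)\le\int_0^1J(t)\,dt\le\chi(\rho)/2$.
\end{proof}

\subsection{Proofs for the remaining results of Section~\ref{sec:results}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:cum}]
Fix a density $\rho$, and write $b=b_{k,t}$ and $m=\Ek b=\Ek\rho_t$. Joint convexity gives $\Ek D(b\|e^{W_k})\ge D(m\|\Ek e^{W_k})$. Expanding both sides,
\[
\Ek\tr bW_k\le\Ek D(b\|m)+\tr\big[m\ln\Ek e^{W_k}\big].
\]
Subtract $\tr[m\,\Ek W_k]$ and take expectations. Since $F_k$ and $\Lambda_k$ do not depend on $X_k$,
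\[
\E\tr(b-m)F\le\E D(b\|m)+\E\tr m\Lambda_k=\E D(b\|m)+\E\tr\rho_t\Lambda_k.
\]
Sum over $k$ and integrate over $t$. By \eqref{eq:flow} and Proposition~\ref{prop:tensor}(a),
\[
\E\tr\rho Z\le\chi(\rho)+\E\tr\Big[\ell\sum_k\Lambda_k\Big]\le\chi(\rho)+\tr\bar\rho M.
\]
Add $\tr\bar\rho H$ to both sides and apply Lemma~\ref{lem:gibbs}.
\end{proof}

The next two proofs use the following observation. Let $A,B\succeq0$ and $Q=A^{1/2}-B^{1/2}$. Then $A-B=A^{1/2}Q+QA^{1/2}-Q^2$. Hence
\begin{equation}\label{eq:sqrt}
\tr C(A-B)\le2\operatorname{Re}\tr\big(CA^{1/2}Q\big)\qquad\text{whenever }C\succeq0.
\end{equation}
We write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Let $p=q/(q-1)\in(1,2]$ and $r=p-1=1/(q-1)$. Let $\rho$ be bounded, with $\rho\succeq cI$ for some $c>0$ and $\|\rho\|_p\le1$. We define $\rho_t$ and $y$ as before; \eqref{eq:flow} does not need the normalization $\E\tr\rho=1$. By convexity, $\|\rho_t\|_p\le1$. Put $N(t)=\E\tr\rho_t^p-\tr\bar\rho^p\in[0,1]$. By \eqref{eq:flow},
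\begin{equation}\label{eq:N}
tN'(t)=p\sum_k\E\tr(\rho_t-\Ek\rho_t)\rho_t^r.
\end{equation}

\emph{Step 1: the entropy along the path.} Lemma~\ref{lem:CT} and the tangent inequality $\tr A^p-\tr B^p\le p\tr A^r(A-B)$ give $N(t)\le tN'(t)$. Hence $N'\ge0$ and $N(t)\le t$. Integration by parts gives $\int_0^1N'(t)t^{-1/2}dt\le2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:intN}
\int_0^1\sqrt{N'(t)/t}\;dt\le\Big(\int_0^1N'(t)t^{-1/2}dt\Big)^{1/2}\Big(\int_0^1t^{-1/2}dt\Big)^{1/2}\le2.
\end{equation}

\emph{Step 2: one coordinate.} Fix $t$ and $k$. Put $A=\rho_t(X)$, $B=\rho_t(X^{(k)})$ and $Q=A^{1/2}-B^{1/2}$. Exchanging $X_k$ with its copy swaps $A$ and $B$ and changes the sign of $\Delta_k$. Thus
\[
\E\tr(\rho_t-\Ek\rho_t)F=\tfrac12\E\tr\Delta_k(A-B)=\E\tr(\Delta_k)_+(A-B).
\]
Apply \eqref{eq:sqrt}, write $A^{1/2}=A^{1-p/2}A^{r/2}$, and use Cauchy--Schwarz:
\begin{equation}\label{eq:cs}
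\E\tr(\rho_t-\Ek\rho_t)F\le2\big(\E\tr A^{2-p}(\Delta_k)_+^2\big)^{1/2}\big(\E\tr A^rQ^2\big)^{1/2}.
\end{equation}

Let $(a_i,u_i)$ and $(b_j,v_j)$ be the eigenvalues and orthonormal eigenvectors of $A$ and $B$. Then $\langle u_i,Qv_j\rangle=(\sqrt{a_i}-\sqrt{b_j})\langle u_i,v_j\rangle$, so
\begin{align*}
\tr(A^r+B^r)Q^2&=\sum_{i,j}(a_i^r+b_j^r)\big(\sqrt{a_i}-\sqrt{b_j}\big)^2|\langle u_i,v_j\rangle|^2,\\
\tr(A-B)(A^r-B^r)&=\sum_{i,j}(a_i-b_j)(a_i^r-b_j^r)|\langle u_i,v_j\rangle|^2.
\end{align*}
For $a,b>0$ we have $r(a^r+b^r)(\sqrt a-\sqrt b)^2\le(a-b)(a^r-b^r)$. Indeed, with $a/b=e^{4x}$ and $x>0$, this reads $r\tanh x\le\tanh(2rx)$, which follows from the concavity of $\tanh$ on $[0,\infty)$ and $r\le1$. Using the exchange symmetry again,
\begin{align*}
\E\tr A^rQ^2=\tfrac12\E\tr(A^r+B^r)Q^2&\le\frac1{2r}\E\tr(A-B)(A^r-B^r)\\
&=\frac1r\,\E\tr(\rho_t-\Ek\rho_t)\rho_t^r.
\end{align*}

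\emph{Step 3: summation.} Sum \eqref{eq:cs} over $k$, and use Cauchy--Schwarz, \eqref{eq:flow} and \eqref{eq:N}:
\[
t\,y'(t)\le2\big(\E\tr\rho_t^{2-p}V_+\big)^{1/2}\Big(\frac{tN'(t)}{rp}\Big)^{1/2}.
\]
Since $(2-p)/p+2/q=1$, H\"older's inequality gives $\E\tr\rho_t^{2-p}V_+\le\|V_+\|_{q/2}$. Also $1/(rp)\le q-1$. By \eqref{eq:intN},
\[
\E\tr\rho Z=y(1)-y(0)\le4\sqrt{q-1}\;\|V_+\|_{q/2}^{1/2}.
\]
If $\|Z_+\|_q=0$ there is nothing to prove. Otherwise take $\rho$ proportional to $Z_+^{q-1}+\varepsilon I$ with $\|\rho\|_p=1$. As $\varepsilon\to0$, the left side tends to $\|Z_+\|_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Put $Q=e^{A/2}-e^{B/2}$ and $\beta(C)=\tr(C_+^2e^A+C_-^2e^B)$. Apply \eqref{eq:sqrt} to $C_+$, and to $C_-$ with the two exponentials exchanged. This gives
\[
\tr C(e^A-e^B)\le2\operatorname{Re}\tr\big[(C_+e^{A/2}-C_-e^{B/2})Q\big]\le2\sqrt{\beta(C)}\,\|Q\|_{\rm HS},
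\]
because $C_+C_-=0$ implies $\|C_+e^{A/2}-C_-e^{B/2}\|_{\rm HS}^2=\beta(C)$.

Let $K=\tr(A-B)(e^A-e^B)$. Expand in the eigenbases of $A$ and $B$ as in the previous proof, and use the scalar inequality $4(e^{a/2}-e^{b/2})^2\le(a-b)(e^a-e^b)$. We get $4\|Q\|_{\rm HS}^2\le K$. Hence
\[
\tr C(e^A-e^B)\le\sqrt{K\beta(C)}\qquad\text{for every }C\in\Hd.
\]
The choice $C=A-B$ shows that $K\le\beta(A-B)$. Finally,
\[
\sqrt{\beta(A-B)\beta(C)}\le\tfrac12\big(s\beta(A-B)+s^{-1}\beta(C)\big).\qedhere
\]
\end{proof}

\subsection{Proofs for the applications}\label{app:appl}

\begin{proof}[Proof of Corollary~\ref{cor:bennett}]
Let $G_k=F-\Ek F$, $\lambda>0$ and $g=e^\lambda-\lambda-1$. For $x\le1$ we have $e^{\lambda x}\le1+\lambda x+gx^2$. Since $\ln Y\preceq Y-I$ for every positive definite $Y$,
\[
\ln\Ek e^{\lambda G_k}\preceq\Ek e^{\lambda G_k}-I\preceq g\,\Ek G_k^2.
\]
Apply Theorem~\ref{thm:cum} to $\lambda F$ with $W_k=\lambda G_k$. It gives $\E\tr e^{\lambda Z}\le d\,e^{gv}$. Now use Markov's inequality with $\lambda=\ln(1+t/v)$.
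\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:net}]
Let $F_e$ be the response matrix with $c_e$ replaced by $1$. Then $W_e=F-F_e\succeq0$. Fix $v$, let $u$ be the minimizer defining $\langle v,Fv\rangle$, and put $a_e=\nabla_eu$.

Every competitor has the form $u+w$ with $w|_T=0$. Its energy in the original network is $\langle v,Fv\rangle$ plus the energy of $w$. Writing $z=\nabla_ew$, we obtain
\[
\langle v,F_ev\rangle\ge\langle v,Fv\rangle+\min_z\big[c_ez^2-(c_e-1)(a_e+z)^2\big]=\langle v,Fv\rangle-(c_e-1)c_ea_e^2.
\]
Thus $\langle v,W_ev\rangle\le c_ea_e^2$, and summing over $e$ gives $\sum_eW_e\preceq F$. By the maximum principle, $a_e^2\le(\max v-\min v)^2\le2|v|^2$, so $W_e\preceq4I$.

It follows that $\frac\gamma4(\E F)^{-1/2}F(\E F)^{-1/2}$ is self-bounding, with mean $\frac\gamma4I$. Apply Theorem~\ref{thm:self} and the bound $h(\pm\delta)\ge\delta^2/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ridge}]
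Put $G=(A+\gamma I)^{-1}$ and $G_k=(A-Y_k+\gamma I)^{-1}$. Then $F=I-\gamma G$, and we may take $W_k=\gamma(G_k-G)\succeq0$.

Let $\varepsilon=L/(L+\gamma)$. From $Y_k\preceq(L/\gamma)G_k^{-1}$ we get $Y_k\preceq\varepsilon G^{-1}$. Hence $G\succeq(1-\varepsilon)G_k$, and $W_k\preceq\varepsilon\gamma G_k\preceq\varepsilon I$. With $B_k=G^{1/2}Y_kG^{1/2}\preceq\varepsilon I$,
\[
W_k=\gamma G^{1/2}B_k(I-B_k)^{-1}G^{1/2}\preceq\frac{\gamma}{1-\varepsilon}\,GY_kG.
\]
Therefore
\[
\sum_kW_k^2\preceq\varepsilon\sum_kW_k\preceq\frac{\varepsilon}{1-\varepsilon}\,\gamma GAG\preceq\frac{L}{4\gamma}I.
\]
Apply Theorem~\ref{thm:exp} with $\Gamma=\frac12\sum_kW_k^2$.
\end{proof}

\section{Comparison with the two-sided inequality}\label{app:compare}
The gap between \eqref{eq:pmt} and Theorem~\ref{thm:exp} is already present for $d=1$. Let the $X_k$ be uniform on $\{0,1\}$, let $m=\sum_kX_k$, and let $F=\sqrt m$. For $m\ge1$,
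\[
V_+=\frac m2\big(\sqrt m-\sqrt{m-1}\big)^2\le\frac12,
\]
and $V_+=0$ for $m=0$. Theorem~\ref{thm:exp} gives $\ln\E e^{\lambda Z}\le\lambda^2/2$ for all $\lambda>0$.

On the other hand, $V=n/4$ when $m=0$. So for $\theta\ge8\ln2$,
\[
\ln\E e^{\theta V}\ge\frac{\theta n}4-n\ln2\ge\frac{\theta n}8.
\]
If $\lambda^2\ge4\ln2$, the right side of \eqref{eq:pmt} is therefore at least $\lambda^2n/8$ for every admissible $\theta$. The same function is self-bounding, although $V=n/4$ at a point where $F=0$.

\section{Mathematical Results}
We use the following standard facts. The relative entropy $D(A\|B)$ is nonnegative (Klein's inequality) and jointly convex in $(A,B)$ \citep{Lindblad}. The logarithm is operator concave, the map $A\mapsto\tr A^p$ is convex on positive matrices for $p\ge1$, and the Golden--Thompson inequality $\tr e^{A+B}\le\tr e^Ae^B$ holds on $\Hd$ \citep{Bhatia}.

\begin{lemma}[Gibbs variational principle]\label{lem:gibbs}
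Let $G=G(X)$ be bounded and $\Hd$-valued. For every density $\rho$,
\[
\E\tr\rho G-\chi(\rho)-\tr\bar\rho\ln\bar\rho\le\ln\E\tr e^G,
\]
with equality for $\rho=e^G/\E\tr e^G$. Consequently, if $M$ is deterministic and $\E\tr\rho G\le\chi(\rho)+\tr\bar\rho M$ for every density $\rho$, then $\E\tr e^G\le\tr e^M$.
\end{lemma}

\begin{proof}
The difference between the two sides is $\E D(\rho\,\|\,e^G/\E\tr e^G)\ge0$. For the second claim, take $\rho=e^G/\E\tr e^G$ to get
\[
\ln\E\tr e^G\le\tr\bar\rho M-\tr\bar\rho\ln\bar\rho.
\]
By the first claim applied to the constants $\bar\rho$ and $M$, the right side is at most $\ln\tr e^M$.
\end{proof}

\begin{lemma}[Variational lower bound; see \citealp{BFT17}]\label{lem:var}
For positive definite $A$, $B$ and $U$,
\[
D(A\|B)\ge\tr[A\ln U]+\tr[B(I-U)].
\]
\end{lemma}

\begin{proof}
Expanding $D(A\,\|\,e^{\ln B+\ln U})\ge0$ gives $D(A\|B)\ge\tr A\ln U+\tr B-\tr e^{\ln B+\ln U}$. By Golden--Thompson, the last trace is at most $\tr BU$.
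\end{proof}

\begin{lemma}[Subadditivity of matrix $\varphi$-entropy; \citealp{CT14}]\label{lem:CT}
Let $\sigma=\sigma(X)$ be a bounded positive semidefinite function of independent variables, and let $1\le p\le2$. Then
\[
\E\tr\sigma^p-\tr(\E\sigma)^p\le\sum_{k=1}^n\E\big[\tr\sigma^p-\tr(\Ek\sigma)^p\big].
\]
\end{lemma}

\end{document}
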